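\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\db}{\bar\partial}
\newcommand{\Xm}{X\langle m,1\rangle}
\begin{document}

\title[Ran's formula for the universal variation]
{A short proof of Ran's formula for the universal variation of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The way in which the Hodge structure of a compact K\"ahler manifold $X$ moves
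under deformation is determined by $X$, so it should be expressible through the
vector fields and forms on $X$ alone. For manifolds without global vector fields,
such an expression was found by Ran \cite[Theorem 3.4]{R2}. He recovers the
filtered De Rham cohomology of the universal $m$-th order deformation from the
Jacobi--De Rham complex, a sheaf version of the Lie homology complex of the
tangent sheaf $T$ with coefficients in $\Omega^\cdot$. The Gauss--Manin
trivialization is then given by interior multiplication.

This paper has two aims. The main one is a short proof of all four parts of Ran's
theorem (Theorem \ref{main}). The base of the deformation may be singular or
nonreduced, and of the K\"ahler condition we use only the degeneration of the
Hodge--De Rham spectral sequence of $X$ itself. The other aim is to deduce the
applications to Calabi--Yau manifolds: the formula for the period map and the
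Schottky relations (Theorems \ref{jm} and \ref{series}, Corollary
\ref{schottky}). The explicit expansion printed in \cite{R2} needs a correction,
explained in Remark \ref{correction}, and we prove it in corrected form.

The difficulty in the theorem is to compare the Jacobi--De Rham complex with the
relative De Rham complex of the deformation. In \cite{R2} the former is resolved
and its terms of negative degree are cancelled in $m$ rounds. The outcome is
transported through a category of filtered comodules, and a further argument
identifies it with relative forms. We cancel just once, in the Lie algebra,
\emph{before} forming its homology complex. That complex then has no negative
part, so its $H^0$ is a subcoalgebra rather than a subquotient. The Dolbeault
complex of the deformation becomes a subcomplex of the direct image of the
Jacobi--De Rham complex, and Ran's map is an exponential which preserves this
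subcomplex. What remains is a count of dimensions.

The ingredients are known separately. The smaller Lie algebra comes from Goldman
and Millson \cite{GM}, and the tautological Maurer--Cartan element from Quillen
\cite{Q}. The description of deformation rings by Lie homology is due to Ran
\cite{R1} and Hinich--Schechtman \cite{HS}; see also \cite{Y}. The dimension
count is Deligne's \cite{D}. The closest work is that of Fiorenza--Manetti
\cite{FM} and Bandiera--Manetti \cite[\S\S1--2]{BM}, the latter being the
shortest treatment of the variation that we know. They describe it for a given
Maurer--Cartan element by means of a conjugation formula, a comparison of
filtrations, Green's operator and the perturbation lemma. To reach Ran's theorem
from there one would still need the comparison with the Jacobi complex. Of their
tools, our proof of Theorem \ref{main} keeps only the conjugation formula (Lemma
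\ref{cartan}). What we add is the use of the Goldman--Millson subalgebra inside
the Jacobi complex with coefficients. No result of \cite{R2} is assumed.

\section{Coalgebra in nonnegative degrees}

Fix $m\geq1$. Unmarked tensor products are algebraic and over $\CC$, and signs
follow the Koszul rule. A \emph{test algebra} is an artin local $\CC$-algebra
$(R',\fm')$ with residue field $\CC$ and $(\fm')^{m+1}=0$. For an element $\eta$
of degree $1$ in a differential graded Lie algebra (DGLA) with differential
$\delta$, put
$$\kappa(\eta)=\delta\eta+\tfrac12[\eta,\eta].$$
We call $\eta$ Maurer--Cartan (MC) if $\kappa(\eta)=0$. For a DGLA $L$, the gauge
group $\exp(L^0\otimes\fm')$ acts on the MC elements of $L\otimes\fm'$ by
conjugating $\delta+\eta$.

We recall the Lie homology complex in the form given in \cite[Appendix B]{Q}. Let
$$K(L)=\bigoplus_{k=0}^m\Sym^k(L[1]),$$
with the cocommutative coproduct $c\mapsto\sum c'\otimes c''$ which splits a
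monomial in two in all possible ways. The coproduct gives $\Hom(K(L),L)$ a
convolution bracket. The differential of $K(L)$ is the coderivation for which the
projection $\tau:K(L)\to L$ is an MC element of $\Hom(K(L),L)$.

Let $E$ be a differential graded $L$-module, with action $v\mapsto l_v$. The
convolution algebra $\Hom(K(L),\End E)$ acts on $K(L)\otimes E$ by
$$f\cdot(c\otimes e)=\sum\pm\, c'\otimes f(c'')e.$$
Adding $l_\tau=l\circ\tau$ to the differential of $K(L)\otimes E$ gives the
standard complex with coefficients in $E$, which we write $K(L)\otimes_\tau E$.
Filtering by $k$ shows that quasi-isomorphisms in $L$ or in $E$ induce
quasi-isomorphisms of these complexes. Similarly, if $\eta\in L^1\otimes\fm'$ is
MC and $W$ is an $R'$-module, then $W\otimes_\eta E$ denotes $W\otimes E$ with
$l_\eta$ added to its differential.

Suppose now that $L$ lies in degrees $\geq0$, that $H^*(L)$ is
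finite-dimensional, and that $H^0(L)=0$. Choose a splitting
$L^1=\delta L^0\oplus N^1$ and put
$$N=N^1\oplus L^2\oplus L^3\oplus\cdots,\qquad K=K(N).$$
Then $N$ is a sub-DGLA and $L/N=(L^0\to\delta L^0)$ is acyclic. So $K$ has the
same finite-dimensional cohomology as $K(L)$. But $K$ \emph{has no terms of
negative degree}, and therefore
$$V:=H^0(K(L))=\ker(K^0\to K^1)$$
is a subspace of $K$.

\begin{propo}\label{univ}
$V$ is a subcoalgebra of $K$, its dual $(R,\fm)$ is a test algebra, and
$\xi=\tau|_V\in N^1\otimes\fm$ is MC. For any test algebra $R'$, every MC element
of $L\otimes\fm'$ is gauge equivalent to $\alpha(\xi)$ for exactly one
homomorphism $\alpha:R\to R'$.
\end{propo}

\begin{proof}
The coproduct takes $V$ into the $0$-cocycles of $K\otimes K$, which are
$(V\otimes K^0)\cap(K^0\otimes V)=V\otimes V$. The ideal $\fm$ of functionals
vanishing on $1\in V$ has $\fm^{m+1}=0$, since our monomials have length at most
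$m$. The MC equation for $\tau$ restricts to that for $\xi$.

By the universal property of the symmetric coalgebra, the coalgebra maps
$(R')^*\to K^0$ are the elements $e^\eta=\sum\eta^k/k!$ with
$\eta\in N^1\otimes\fm'$. The differential of $e^\eta$ is
$\pm\kappa(\eta)e^\eta$, so $e^\eta$ lands in $V$ exactly when $\eta$ is MC.
Hence $\alpha\mapsto\alpha(\xi)$ is a bijection onto the MC elements of
$N\otimes\fm'$.

It remains to see that each gauge orbit meets $N^1\otimes\fm'$ exactly once. For
$a\in L^0\otimes(\fm')^k$, the action of $e^a$ adds $-\delta a$ modulo
$(\fm')^{k+1}$. So the component in $\delta L^0$ can be removed by induction on
$k$. If $e^a$ joins two elements of $N^1\otimes\fm'$, the same congruence and the
injectivity of $\delta$ on $L^0$ give $a\in L^0\otimes(\fm')^{k+1}$, and
inductively $a=0$.
\end{proof}

For any MC element $\eta$ of $L\otimes\fm'$, the homomorphism
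$\alpha\in V\otimes R'$ is the class of the cocycle $e^\eta\in K(L)\otimes R'$.
Indeed, this class is gauge invariant: acting on $\eta$ by $e^{ta}$ in
$L\otimes\fm'[t,dt]$ and exponentiating gives a cocycle of
$K(L)\otimes R'[t,dt]$, whose values at $t=0,1$ are cohomologous. Thus $\alpha$
is independent of $N$, and is the Kodaira--Spencer homomorphism as defined in
\cite[\S4]{R1}.

A $V$-comodule is the same thing as an $R$-module. In particular the coproduct
makes $H^q(K)$ and $H^q(K\otimes_\tau E)$ into $R$-modules, and maps of
differential graded $K$-comodules induce $R$-linear maps. The functors $B^m$ and
$C^m$ of \cite{R2} are
$$B(W)=V\otimes_RW,\qquad C(W)=\Hom_R(V,W).$$
Transposition gives $\End_R(V)=R$, so
\begin{equation}\label{CB}
W=CB(W)\quad\text{for $W$ finite and free.}
\end{equation}

\begin{remark}
In \cite{R2}, where $V$ is written $V_0^m$, comodules also carry an order
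filtration. On $V$ its $i$-th step is the space $V$ formed with $i$ in place of
$m$, which is the annihilator of $\fm^{i+1}$. So for free $W$ every $R$-linear
map $V\to B(W)$ preserves it. The identifications below preserve it too, because
they commute with lowering $m$. We therefore omit it from the notation.
\end{remark}

\section{Jacobi complexes and their direct images}

Let $X$ be a compact complex manifold with $H^0(T)=0$. Let $\Xm$ be the compact
Hausdorff space of pairs $(S,x)$ with $x\in S\subset X$ and $|S|\leq m+1$, and
let $p(S,x)=x$. For $0\leq k\leq m$ the map
$$\pi_k:X^k\times X\to\Xm,\qquad
(x_1,\dots,x_k,x)\mapsto(\{x_1,\dots,x_k,x\},x)$$
is proper with finite fibres, so $\pi_{k*}$ is exact. For a sheaf $g$ of DGLAs
and a $g$-module $E$, the modular Jacobi complex is the sum of coinvariants
$$J_m(g,E)=\bigoplus_{k=0}^m
\bigl(\pi_{k*}(g[1]^{\boxtimes k}\boxtimes E)\bigr)_{\Sigma_k},$$
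with the standard differential of \S1. Here a local operation on several
arguments, such as the bracket, is applied after restricting to the diagonal on
which their points coincide. Concretely, the stalk at $(S,x)$ is the subcomplex
of
\begin{equation}\label{stalk}
K\Bigl(\bigoplus_{y\in S}g_y\Bigr)\otimes_\tau E_x
\end{equation}
spanned by the monomials which involve every $y\neq x$, these $g_y$ acting by
zero. The Jacobi complex $J_m(g)$ is formed in the same way without $E$, with
$1\leq k\leq m$, on the space of nonempty subsets with at most $m$ points. The
Jacobi--De Rham complex is $J_m(T,\Omega^\cdot)$, where $T$ acts by Lie
derivative. Its Hodge filtration is $F^i=J_m(T,\Omega^{\geq i})$.

Let $(\cA,d)$ be the sheaf of smooth complex forms, let
$\cL=\cA^{0,\cdot}(T)$ be the Dolbeault DGLA with $\delta=\db$, and let
$L=\Gamma(X,\cL)$. For $v=\sum v_j\otimes\partial/\partial z_j$ in $\cL$ put
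$$i_v\omega=\sum i_{\partial/\partial z_j}(v_j\wedge\omega),\qquad
l_v=[\partial,i_v].$$
These operators satisfy the Cartan identities
\begin{equation}\label{ids}
[i_v,i_w]=0,\qquad [d,i_v]=l_v-i_{\delta v},\qquad [i_v,l_w]=i_{[v,w]}.
\end{equation}
(All terms are derivations, so one checks them on $\cA^{0,\cdot}$ and on the
$dz_j$.) The derivation $l_v$ has bidegree $(0,\deg v)$ and $[\partial,l_v]=0$.
By \eqref{ids}, $l$ makes $(\cA,d)$ and each $(\cA^{j,\cdot},\db)$ a differential
graded $\cL$-module, extending the action of $T$ on holomorphic forms.

We use two textbook facts. The first is the K\"unneth formula \cite{Br}: for
sheaves of vector spaces $F,G$ on compact Hausdorff spaces $Y,Z$,
$$H^*(Y\times Z,F\boxtimes G)=H^*(F)\otimes H^*(G),\qquad
R^q\mathrm{pr}_{Z*}(F\boxtimes G)=H^q(F)\otimes G.$$
It shows that the resolution $J_m(\cL,\cA^{j,\cdot})$ of $J_m(T,\Omega^j)$ is
$p_*$-acyclic, with direct image $K(L)\otimes_\tau\cA^{j,\cdot}$. Taking
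$N,K,V,R,\xi$ as in \S1, we get
\begin{equation}\label{model}
\RR p_*J_m(T,\Omega^j)\simeq K\otimes_\tau\cA^{j,\cdot},\qquad
\RR p_*J_m(T,\Omega^\cdot)\simeq K\otimes_\tau\cA.
\end{equation}
Likewise $V=\CC\oplus\HH^0(J_m(T))$, so $R$ is the ring $R_m$ of \cite{R2}.

The second fact is that gauge classes of MC elements $\eta\in L^1\otimes\fm'$
correspond bijectively, and naturally in $R'$, to isomorphism classes of
deformations of $X$ over $R'$. The structure sheaf of the deformation $X_\eta$ is
the kernel of $\db+l_\eta$ on $R'\otimes\cA^{0,0}$ (see \cite{M}, or
\cite[\S2]{BM} for the statement). By Proposition \ref{univ}, $X_m:=X_\xi$ is
thus the universal $m$-th order deformation. Write
$\Omega_m^\cdot=\Omega^\cdot_{X_m/R}$.

\begin{propo}\label{direct}
(a) For a finite $R$-module $W$, the complex $W\otimes_\xi\cA^{j,\cdot}$ resolves
$W\otimes_R\Omega^j_m$, and $W\otimes_R\Omega_m^\cdot$ resolves the constant
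sheaf $W$.

(b) For all $q$ there are $R$-linear isomorphisms, compatible with the exterior
derivative,
$$\RR^qp_*J_m(T,\Omega^j)=H^q(K)\otimes_R\Omega^j_m.$$
For $q=0$ the right side is $B\Omega_m^j$, and the isomorphism is induced by the
inclusion $V\otimes_\xi\cA\subset K\otimes_\tau\cA$.
\end{propo}

\begin{proof}
(a) On a polydisc $H^1(T)=0$, so there $\xi$ can be gauged to $0$, one power of
$\fm$ at a time. The gauge transformation $e^{l_a}$ is an automorphism of the
bigraded $R$-algebra $R\otimes\cA$ which commutes with $\partial$. It turns the
map
$$\Omega^j_m\to R\otimes\cA^{j,0},\qquad
f\,dg_1\wedge\dots\wedge dg_j\mapsto f\,\partial g_1\wedge\dots\wedge\partial g_j$$
into the inclusion of $R\otimes\Omega^j$. The assertions are now the Dolbeault
and Poincar\'e lemmas, tensored with $W$.

(b) Filter $K\otimes_\tau\cA^{j,\cdot}$ by the antiholomorphic degree in $\cA$.
Since $N$ lies in positive degrees, $l_\tau$ raises this degree, so the $q$-th
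row of $E_1$ is $H^q(K)\otimes\cA^{j,\cdot}$. The part of $l_\tau$ which raises
it by exactly one comes from the component $K^q\to K^q\otimes K^0$ of the
coproduct. On cohomology this component is the coaction
$H^q(K)\to H^q(K)\otimes V$, and $\tau|_V=\xi$. So the row is the complex
$H^q(K)\otimes_\xi\cA^{j,\cdot}$. By (a), $E_2$ is concentrated in
antiholomorphic degree $0$, where it is $H^q(K)\otimes_R\Omega_m^j$. All these
identifications commute with $\partial$. The subcomplex
$V\otimes_\xi\cA^{j,\cdot}$ maps identically onto the row $q=0$.
\end{proof}

\section{The universal variation}

The following identity is known for ordinary Beltrami differentials (\cite{FM},
\cite[\S1]{BM}). We shall apply it to $\tau$.

\begin{lemma}\label{cartan}
Let a DGLA $g$ act on a complex $(E,d)$ by operators $i,l$ satisfying
\eqref{ids}. Let $\eta$ be of degree $1$, either in $g\otimes\fm'$, or in
$\Hom(K(g),g)$ with $\eta(1)=0$. Then on $R'\otimes E$, respectively
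$K(g)\otimes E$, with $d$ the untwisted total differential,
$$e^{-i_\eta}\,d\,e^{i_\eta}=d+l_\eta-i_{\kappa(\eta)}.$$
\end{lemma}

\begin{proof}
The identities \eqref{ids} persist under extension of scalars to $R'$, and under
convolution over the cocommutative coalgebra $K(g)$. The operator $i_\eta$ is
nilpotent of degree $0$, and
$$[d,i_\eta]=l_\eta-i_{\delta\eta},\qquad
[[d,i_\eta],i_\eta]=-i_{[\eta,\eta]}.$$
The next commutator vanishes, so the left side is
$d+[d,i_\eta]+\frac12[[d,i_\eta],i_\eta]$.
\end{proof}

Put $M=e^{i_\tau}$. Written out, with the Koszul sign of the unshuffle,
$$M(v_1\cdots v_k\otimes\omega)=\sum_{s\geq0}\ \sum_{r_1<\dots<r_s}\pm\,
v_1\cdots\hat v_{r_1}\cdots\hat v_{r_s}\cdots v_k\otimes
i_{v_{r_1}}\cdots i_{v_{r_s}}\omega.$$
This is Ran's interior multiplication map. The formula is local and
$\kappa(\tau)=0$. So Lemma \ref{cartan}, applied to the stalks \eqref{stalk},
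shows that $M$ is an isomorphism of complexes
$$M:J_m(T,\Omega^\cdot)\to J_m(T,\Omega^\cdot_{triv}),$$
with inverse $e^{-i_\tau}$; the subscript indicates the zero action. The same
formula extends $M$ to $J_m(\cL,\cA)$. On \eqref{model} it therefore induces the
isomorphism of $K$-comodules $e^{i_\tau}:K\otimes_\tau\cA\to K\otimes\cA$.

Let $H^r=H^r(X,\CC)$ and $H^r_m=\HH^r(X,\Omega_m^\cdot)$. The Hodge filtration on
$H_m^r$ comes from the subcomplexes $\Omega_m^{\geq i}$. The Gauss--Manin
isomorphism $GM:H^r_m\to R\otimes H^r$ is the inverse of the map induced by
$R\to\Omega_m^\cdot$. As in \cite{R2}, $\RR^qp_*J_m(T,\Omega^\cdot)$ means the
complex with terms $\RR^qp_*J_m(T,\Omega^j)$.

\begin{theorem}\label{main}
Let $X$ be a compact complex manifold with $H^0(T)=0$. Assume that $X$ is
K\"ahler, or only that its Hodge--De Rham spectral sequence degenerates at $E_1$.

(i) The Leray spectral sequence
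$$E_2^{r,q}=\HH^r(X,\RR^qp_*J_m(T,\Omega^\cdot))\Rightarrow
\HH^{r+q}(\Xm,J_m(T,\Omega^\cdot))$$
degenerates at $E_2$.

(ii) The modules $F^iH^r_m$ are free, and there are $R$-linear isomorphisms and
an inclusion, all respecting the Hodge filtrations,
\begin{gather*}
E_2^{r,0}=E_\infty^{r,0}=\HH^r(X,B\Omega_m^\cdot)=BH^r_m,\\
H^r_m\cong C\,\HH^r(X,\RR^0p_*J_m(T,\Omega^\cdot))\subset
C\,\HH^r(\Xm,J_m(T,\Omega^\cdot)).
\end{gather*}

(iii) The spectral sequence
$$E_1^{j,s}=H^s(X,\RR^0p_*J_m(T,\Omega^j))\Rightarrow
\HH^{j+s}(X,\RR^0p_*J_m(T,\Omega^\cdot))$$
degenerates at $E_1$.

(iv) The map of complexes $M$ induces $B(GM):BH^r_m\to V\otimes H^r$, from which
$GM$ is recovered by applying $C$. Moreover $M(F^i)\subset F^{i-m}$ and
$GM(F^i)\subset R\otimes F^{i-m}H^r$.
\end{theorem}

\begin{proof}
(i) By Proposition \ref{direct}, $E_2^{r,q}=H^q(K)\otimes H^r$. By means of $M$,
the abutment is $\HH^*(X,K\otimes\cA)=H^*(K)\otimes H^*$. The two have the same
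finite dimension, so all differentials vanish. (If one takes instead the direct
images of the total complex, $M$ shows that they are the constant sheaves
$H^q(K)$, and the argument is the same.)

(iii) Let $W$ be a finite $R$-module. Since $\Omega_m^j$ is flat over $R$, a
composition series of $W$ gives
$h^s(W\otimes_R\Omega^j_m)\leq h^{j,s}(X)\dim W$. By Proposition
\ref{direct}(a),
$$\dim W\cdot\dim H^*=\dim\HH^*(W\otimes_R\Omega_m^\cdot)
\leq\sum_{j,s}h^s(W\otimes_R\Omega^j_m)\leq\dim W\sum_{j,s}h^{j,s}(X).$$
The two ends agree by hypothesis, so all these inequalities are equalities. Hence
the Hodge spectral sequence of $W\otimes_R\Omega_m^\cdot$ degenerates at $E_1$.
For $W=V$ this is (iii).

(ii) Put $F^i(W)=\HH^r(X,W\otimes_R\Omega_m^{\geq i})$. By what was just shown,
$F^i(W)$ injects into $F^0(W)$ and has dimension $\dim W\cdot\dim F^iH^r$. The
functor $F^i$ is exact in the middle and its dimension is additive, so it is
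exact. A free presentation of $W$ now gives $F^i(W)=W\otimes_RF^i(R)$. Thus
$F^i(R)=F^iH^r_m$ is flat, hence free. Taking $W=V$ and using (i) gives the first
line of (ii), and \eqref{CB} gives the isomorphism in the second. The inclusion
is the left exact functor $C$ applied to the edge map of (i). That map is
injective by (i), and is induced by the filtered inclusion
$V\otimes_\xi\cA\subset K\otimes_\tau\cA$.

(iv) As $V$ is a subcoalgebra and $\tau|_V=\xi$, we have a commutative square
$$\begin{CD}
V\otimes_\xi\cA @>>> K\otimes_\tau\cA\\
@V{e^{i_\xi}}VV @VV{M}V\\
V\otimes\cA @>>> K\otimes\cA.
\end{CD}$$
The left arrow is $B$ applied to the map of complexes
$e^{i_\xi}:R\otimes_\xi\cA\to R\otimes\cA$. Contraction kills functions, so this
map is the identity on the constant subsheaf $R$, which both sides resolve.
Therefore it induces $GM$, and $M$ induces $B(GM)$. By \eqref{CB}, $CB(GM)=GM$.
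Finally, $i_\tau$ and $i_\xi$ lower $F$ by one, and their $(m+1)$-st powers
vanish.
\end{proof}

\begin{remark}
The inclusion in (ii) is even strict for $F$. Indeed
$$\dim\HH^*(J_m(T,\Omega^\cdot))\leq\sum_j\dim\HH^*(J_m(T,\Omega^j))
\leq\sum_{j,q,s}h^s(H^q(K)\otimes_R\Omega_m^j),$$
and both ends equal $\dim H^*(K)\cdot\dim H^*$. So the Hodge spectral sequence of
$J_m(T,\Omega^\cdot)$ and the Leray spectral sequence of each $J_m(T,\Omega^j)$
degenerate, and the edge map is injective on $\mathrm{gr}_F$.
\end{remark}

\section{Calabi--Yau manifolds}

Now let $X$ be a connected compact K\"ahler $n$-fold with $H^0(T)=0$ and a
nowhere vanishing holomorphic $n$-form $\Phi$. Put $H=H^n(X,\CC)$, and let
$\hat T$ be the kernel of the surjection $T\to\Omega^n$, $v\mapsto l_v\Phi$.

To resolve $\hat T$, form the complex $\cE=\CC\epsilon\oplus\cA^{n,\cdot}$, where
$\epsilon$ has degree $n-1$ and differential $\Phi$. Let
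$\hat\cL^k=\cL^k\oplus\cA^{n,k-1}$, and let $(v,\psi)$ act on $\cE$ by $l_v$ on
forms and by $\epsilon\mapsto\psi$. This makes $\hat\cL$ a DGLA of endomorphisms
of $\cE$. As a complex it is, up to signs, the total Dolbeault complex of
$T\to\Omega^n$, so it is a fine resolution of $\hat T$. It acts on $\cA$ through
$\cL$. Put $\hat L=\Gamma(X,\hat\cL)$.

A pair $(\eta,\psi)$ is MC exactly when $\eta$ is MC and
$(\db+l_\eta)(\Phi+\psi)=0$. It is thus a deformation of $X$ together with a
relative holomorphic $n$-form lifting $\Phi$. Proposition \ref{univ}, applied to
$\hat L$, gives a universal such deformation $X_{\hat\xi}$, with form $\Psi$,
over
$$\hat R=\hat V^*,\qquad\hat V=\CC\oplus\HH^0(J_m(\hat T)).$$
The \emph{period map} $\hat p\in\hat R\otimes H$ is the Gauss--Manin image of the
class of $\Psi$. As in the proof of Theorem \ref{main}(iv), the period of any
pair $(\eta,\psi)$ is the class of $e^{i_\eta}(\Phi+\psi)$. We may regard
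$\hat p-[\Phi]$ as a linear map $\hat p^1:\HH^0(J_m(\hat T))\to H$. The following
is \cite[Theorem 4.1]{R2}; the shift $[n]$ is taken without change of sign in the
differential.

\begin{theorem}\label{jm}
$\hat p^1=\HH^0(j_m)$, where $j_m:J_m(\hat T)\to\Omega^\cdot[n]$ sends
$v_1\cdots v_k$ to $i_{v_1}\cdots i_{v_k}\Phi$.
\end{theorem}

\begin{proof}
The complex $K(\hat L)\otimes_\tau\cE$ is the cone of the map
$$K(\hat L)\to K(\hat L)\otimes_\tau\cA^{n,\cdot},\qquad
c\mapsto c\otimes\Phi+\sum(-1)^{\deg c''}c'\otimes\tau(c'')\epsilon,$$
which therefore commutes with differentials. Follow it by $M$ and then by the
counit of $K(\hat L)$. The composite is given by a local formula, so it defines a
map of complexes of sheaves $J_m(\hat\cL)\to\cA[n]$. On $J_m(\hat T)$ this is
$j_m$, because $\hat T$ kills $\epsilon$. On $\hat V$ the composite is
$e^{i_{\hat\xi}}\Psi$, which represents $\hat p$.
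\end{proof}

To obtain explicit equations, fix a K\"ahler metric and represent cohomology by
harmonic forms. Let $\mathcal H$ be the harmonic projection and $G$ the Green's
operator of the $\db$-Laplacian. Every $(n-1,1)$-form is $i_v\Phi$ for a unique
$v\in L^1$. For $u_j=i_{v_j}\Phi$, the products $*$ and $\#$ of \cite{R2} are
$$u_1*\cdots*u_k=i_{v_1}\cdots i_{v_k}\Phi,\qquad
u_1\#u_2=\db^*G\partial(u_1*u_2).$$
By the K\"ahler identities, $u_1\#u_2$ is $\partial$-exact. Define a power series
$u$ in $x\in H^{n-1,1}$ by the recursion of Tian and Todorov \cite{Ti,To},
$$u=x-\tfrac12\,u\#u=x-\tfrac12\,x\#x+\tfrac12\,(x\#x)\#x-\cdots,$$
and put $f_k(x)=\mathcal H(u^{*k})/k!$. This series takes values in $H^{n-k,k}$
and has order at least $k$, and $f_1(x)=x$. Let $P$ be the ring of power series
in $(t,x)\in\CC\oplus H^{n-1,1}$, modulo terms of degree $>m$. Expansions like
the next one are known from \cite{To,LRY}; see also \cite{LS}.

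\begin{theorem}\label{series}
The metric determines an isomorphism $\hat R\cong P$, or dually a splitting
$\HH^0(J_m(\hat T))=\bigoplus_{k=1}^m\Sym^kH^1(\hat T)$, under which
$$\hat p=(1+t)\bigl(\Phi+x+f_2(x)+\dots+f_n(x)\bigr).$$
\end{theorem}

\begin{proof}
Define $\eta$ by $i_\eta\Phi=u$, and put $\theta=-i_{\kappa(\eta)}\Phi$. Since
$l_\eta\Phi=\partial u=0$, Lemma \ref{cartan} gives
\begin{equation}\label{theta}
d(e^{i_\eta}\Phi)=e^{i_\eta}\theta.
\end{equation}
Let $w=\frac12\partial(u*u)$, so that $\mathcal Hw=0$ and $u=x-\db^*Gw$. The
component of \eqref{theta} of type $(n-1,2)$ reads
$$\theta=\db u+w=w-\db\db^*Gw=\db^*\db Gw.$$
If $\theta\neq0$, its term of lowest order in $x$ is $d$-closed by \eqref{theta}.
Being of pure type it is $\db$-closed, and being also $\db^*$-exact it is zero.
So $\theta=0$ and $\kappa(\eta)=0$.

Hence $(\eta,t\Phi)$ is MC and is classified by some $\alpha:\hat R\to P$. Its
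period $\alpha(\hat p)=(1+t)\mathcal H(e^{i_\eta}\Phi)$ is the stated series. The
image of $\alpha$ thus contains $t$ and the coordinates of $(1+t)x$, so $\alpha$
is onto. The tangent space of $\hat R$ is $H^1(\hat T)$, of dimension at most
$h^0(\Omega^n)+h^1(T)=1+h^{n-1,1}$. A test algebra with that many generators has
dimension at most $\dim P$, so $\alpha$ is an isomorphism.
\end{proof}

Write a point of $H$ as $(1+y_0)\Phi+y_1+\dots+y_n$, with $y_k\in H^{n-k,k}$ for
$k\geq1$. Give $y_0$ weight $1$, and the coordinates of $y_k$ weight $k$ for
$k\geq1$. Let $S_m$ be $\Sym(H^*)$ modulo the monomials of weight $>m$. By
Theorem \ref{series}, $\hat p$ induces a surjection $\hat p^*:S_m\to\hat R$.

\begin{corol}\label{schottky}
The kernel of $\hat p^*$ is generated by the components of the Schottky relations
$$y_k-(1+y_0)\,f_k\Bigl(\frac{y_1}{1+y_0}\Bigr),\qquad k=2,\dots,n.$$
More generally, it is generated by any subset $Y$ of it whose linear parts span
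the coordinates of $y_2,\dots,y_n$.
\end{corol}

\begin{proof}
The displayed relations form such a set, by Theorem \ref{series}. For any such
$Y$, Nakayama's lemma shows that the test algebra $S_m/(Y)$ is generated by $y_0$
and the coordinates of $y_1$. So it has dimension at most $\dim P$, and it maps
onto $\hat R\cong P$.
\end{proof}

The sets $Y_m$ of \cite{R2} are of this kind, so the corollary contains
\cite[Theorem 4.2]{R2}.

\begin{remark}\label{correction}
Theorem \ref{series} and Corollary \ref{schottky} take the place of Theorem 4.3
and Corollary 4.4 of \cite{R2}. Formula (4.3) there omits multiplicities and,
from order four on, products such as $(x\#x)*(x\#x)$. For $n=3$, in order three,
it asserts that
$$x*x*x-(x\#x)*x+(x\#x)\#x$$
is a cocycle. But six times the cubic term of the closed form $e^{i_\eta}\Phi$ is
$$x*x*x-3\,(x\#x)*x+3\,(x\#x)\#x.$$
If both were closed, the $(0,3)$-form $x*x*x$ would be closed, hence a constant
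multiple of $\bar\Phi$. Take $x=i_v\Phi$ with nonzero Yukawa cube on a quintic
threefold. The constant is then nonzero, so $\det v$ vanishes nowhere and
$v:\bar T\to T$ is an isomorphism of smooth complex bundles. This forces
$c_3(T)=-c_3(T)$, whereas the Euler number is $-200$.
\end{remark}

\end{document}
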